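\documentclass[twoside,reqno,12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\lens}{\mathcal{L}}
\newcommand{\Fan}{F^{\mathrm{an.adm.}}}
\newcommand{\Eadm}{E^{\mathrm{adm.}}}

\title[Elastic lens rigidity via matrix square roots]
{Lens rigidity for elliptically anisotropic planar media via matrix square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}


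\begin{document}

\begin{abstract}
We give a short proof of the elastic lens rigidity theorem of Ilmavirta, Saksala and Schl\"uter, which concerns planar media whose slowness surfaces are made of a circle and an ellipse.
By evaluating the Christoffel matrix at a single complex covector, we write the stiffness tensor of any such medium as an isotropic shear term plus the tensor square of a symmetric matrix~$A$.
The two wave speed metrics record the shear modulus and~$A^2$, so recovering the stiffness tensor means taking a square root of a $2\times2$ matrix.
The two branches of solutions, their smoothness, and the role of isotropic points can all be read from one formula.
Neither algebraic geometry nor computer algebra is needed.
\end{abstract}

\maketitle

\section{Introduction}

We give an elementary proof of a theorem of Ilmavirta, Saksala and Schl\"uter~\cite{ISS} on what boundary travel times reveal about a planar elastic body.
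In the media considered, the slowness surface at each point is made of a circle and an ellipse that do not touch.
Pressure and shear waves then follow the geodesics of two Riemannian metrics $g_p$ and $g_s$.
If both are lens rigid, the lens data determine $g_s$ exactly and $g_p$ up to a boundary fixing diffeomorphism.
Once this diffeomorphism is accounted for,
\begin{itemize}
\item[(1)] exactly two stiffness tensor fields fit the data if the medium has no isotropic point;
\item[(2)] exactly one fits the data if the medium has an isotropic point.
\end{itemize}

The precise statement is \cite[Theorem~1.1]{ISS}, which we recall next.
Here $\lens_g$ is the lens data of~$g$, the map $\psi$ sends a stiffness tensor to its pair of metrics, and $\psi_\pm^{-1}$ are the two branches of its inverse.
All of these are defined in Sections~\ref{sec:elasticity}--\ref{sec:main}.

\begin{theorem}[Elastic lens rigidity]
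\label{thm:main}
Let $\Omega\subset\R^2$ be a bounded connected domain with smooth boundary.
For $j=1,2$ let $c_j$ be a smooth analytically admissible stiffness tensor field on~$\bar\Omega$, and write $\psi(c_j)=(g_{p,j},g_{s,j})$.
If $(\bar\Omega,g_{p,1})$ and $(\bar\Omega,g_{s,1})$ are lens rigid, then these two conditions are equivalent:
\begin{enumerate}
\item $\lens_{g_{p,1}}=\lens_{g_{p,2}}$ and $\lens_{g_{s,1}}=\lens_{g_{s,2}}$.
\item For some diffeomorphism $\phi$ of $\bar\Omega$ with $\phi|_{\partial\Omega}=\id$ and some choice of sign,
\begin{equation*}
c_1=\psi_\pm^{-1}(\phi^*g_{p,2},g_{s,2}).
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{remark}
The sign in (2) is the same throughout $\bar\Omega$.
It is part of condition (2) that the pair $(\phi^*g_{p,2},g_{s,2})$ takes its values in the domain of the chosen branch.
\end{remark}

The difficulty of the theorem lies in showing that $\psi$ is smooth and that its inverse consists of two smooth branches.
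The proof of this in \cite[Sections~2--5]{ISS} uses Gr\"obner basis elimination, a resultant computation to find symmetry axes, and computer verified rank conditions for the implicit function theorem.
We replace these steps by the normal form
\begin{equation}
\label{eq:normal-form}
c_{ijkl}=A_{ij}A_{kl}+\mu\,(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\delta_{ij}\delta_{kl}),
\qquad A=A^T,
\end{equation}
in which $g_p^{-1}=A^2+\mu I$ and $g_s^{-1}=\mu I$.
It is obtained by completing a square, and it holds in any Cartesian coordinates, so symmetry axes never have to be found.

\subsection{Elliptically anisotropic media}
\label{sec:elasticity}

Let $S$ be the space of real symmetric $2\times2$ matrices, with the pairing $A:B=A_{ij}B_{ij}$.
Repeated indices are summed, and a matrix is called \emph{scalar} if it is a multiple of~$I$.
A \emph{stiffness tensor} is a real tensor with $c_{ijkl}=c_{jikl}=c_{klij}$.
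We identify it with the symmetric bilinear form $c(B,B')=c_{ijkl}B_{ij}B'_{kl}$ on~$S$, and we write $(cB)_{ij}=c_{ijkl}B_{kl}$.
Stiffness tensors form a copy of~$\R^6$, in which the positive definite ones are an open set.
A tensor is \emph{isotropic} if $c_{ijkl}=\lambda\delta_{ij}\delta_{kl}+\mu(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$ for some Lam\'e parameters $\lambda$ and~$\mu$.

With the density normalized to one, the Christoffel matrix and the slowness surface are
\begin{equation*}
\Gamma_c(\xi)_{il}=c_{ijkl}\xi_j\xi_k
\qquad\text{and}\qquad
\Sigma_c=\{\xi\in\R^2;\ \det(\Gamma_c(\xi)-I)=0\}.
\end{equation*}
Writing $v\odot\xi=\frac12(v\xi^T+\xi v^T)$, we get from the symmetries of $c$ that
\begin{equation}
\label{eq:Gamma}
v^T\Gamma_c(\xi)w=c(v\odot\xi,\,w\odot\xi).
\end{equation}
Thus $\Gamma_c(\xi)$ is positive definite for $\xi\neq0$ whenever $c$ is positive definite.
Since $\Gamma_c$ is homogeneous of degree two, for $t>0$ we have
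\begin{equation}
\label{eq:spectrum}
t\text{ is an eigenvalue of }\Gamma_c(\xi)
\quad\Longleftrightarrow\quad
t^{-1/2}\xi\in\Sigma_c.
\end{equation}

\begin{definition}[{\cite[Definition~1.3]{ISS}}]
We call $c$ \emph{algebraically admissible} if it is positive definite and
\begin{equation}
\label{eq:admissible}
\Sigma_c=\{\xi;\ m\abs{\xi}^2=1\}\cup\{\xi;\ \xi^TQ\xi=1\}
\end{equation}
for some $m>0$ and some positive definite $Q\in S$.
We call it \emph{analytically admissible} if, moreover, these two curves are disjoint.
\end{definition}

Disjointness means that every ray from the origin meets $\Sigma_c$ twice, so it depends only on the set~$\Sigma_c$.
When it holds, the two curves are the connected components of~$\Sigma_c$ and one of them encloses the other.
We then define $\psi(c)=(g_p,g_s)$ by writing the inner curve as $\{\xi^Tg_p^{-1}\xi=1\}$ and the outer one as $\{\xi^Tg_s^{-1}\xi=1\}$.
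Distinct tensors with a common slowness surface are known as \emph{anomalous companions}.

\subsection{Kinematic data}
\label{sec:kinematic}

Let $g$ be a smooth Riemannian metric on~$\bar\Omega$.
For each unit speed geodesic $\gamma$ that crosses $\Omega$ from boundary to boundary, record its length, its endpoints, and the restriction of $g(\dot\gamma,\cdot)$ to $T\partial\Omega$ at both endpoints.
These records form the \emph{lens data}~$\lens_g$.
A diffeomorphism $\phi$ of $\bar\Omega$ with $\phi|_{\partial\Omega}=\id$ is an isometry from $\phi^*g$ to~$g$ that acts trivially on $T\partial\Omega$, and so
\begin{equation}
\label{eq:invariance}
\lens_{\phi^*g}=\lens_g.
\end{equation}
The manifold $(\bar\Omega,g)$ is \emph{lens rigid} if every smooth metric $h$ with $\lens_h=\lens_g$ satisfies $g=\phi^*h$ for some such~$\phi$.
As in~\cite{ISS}, nothing else about the lens data is used, so any convention for which \eqref{eq:invariance} holds will do.

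\subsection{Scope}

Besides Theorem~\ref{thm:main} we prove the two results that give it its meaning, namely \cite[Proposition~1.4 and Theorem~1.5]{ISS}.
The hypotheses and conclusions are those of~\cite{ISS}, and no result of that paper is used in the proofs.
We do not revisit the study of the set of admissible diffeomorphisms in \cite[Section~6]{ISS}, on which none of these three results depends.

\subsection{Main results}
\label{sec:main}

\subsubsection{Pointwise properties}

Let $\Fan\subset\R^6$ be the set of analytically admissible tensors, and put
\begin{align*}
\Eadm=\Eadm_+&=\{(g,\sigma I);\ g\in S,\ \sigma\in\R,\ 0<g<\sigma I\},\\
\Eadm_-&=\{(g,\sigma I)\in\Eadm;\ g\text{ is not scalar}\}.
\end{align*}
Inequalities between matrices are meant in the sense of quadratic forms.
We regard $\Eadm_\pm$ as open subsets of $S\times\R$.

\begin{proposition}
\label{prop:psi}
The following statements hold.
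\begin{enumerate}
\item $\psi(\Fan)=\Eadm$.
\item $\Fan$ is a smooth submanifold of $\R^6$ of dimension four, with exactly two connected components $\Fan_+$ and $\Fan_-$.
\item $\psi$ is smooth, and it restricts to diffeomorphisms $\psi_\pm\colon\Fan_\pm\to\Eadm_\pm$.
\item A tensor $c\in\Fan$ is isotropic if and only if $\psi(c)\notin\Eadm_-$.
\item The fibre $\psi^{-1}(\psi(c))$ has one element if $c$ is isotropic, and two otherwise.
\end{enumerate}
\end{proposition}

Part (3) fixes the labels of the two components, so they agree with those in~\cite{ISS}.
The proof also gives the branches $\psi_\pm^{-1}$ in closed form; see~\eqref{eq:inverse}.

\subsubsection{Global properties}

The next theorem counts the media that correspond to a given diffeomorphism.

\begin{theorem}[Number of stiffness tensor fields]
\label{thm:count}
Let $\Omega$ be as in Theorem~\ref{thm:main}, let $c\colon\bar\Omega\to\Fan$ be smooth with $\psi(c)=(g_p,g_s)$, and let $\phi$ be a diffeomorphism of~$\bar\Omega$.
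Let $N$ be the number of smooth fields $c'\colon\bar\Omega\to\Fan$ with $\psi(c')=(\phi^*g_p,g_s)$.
Then $N\le2$, and
\begin{enumerate}
\item $N=0$ exactly when $\phi^*g_p<g_s$ fails at some point of $\bar\Omega$;
\item $N=1$ exactly when $\phi^*g_p<g_s$ everywhere and $\phi^*g_p$ is scalar at some point;
\item $N=2$ exactly when $\phi^*g_p<g_s$ everywhere and $\phi^*g_p$ is scalar at no point.
\end{enumerate}
\end{theorem}

\subsubsection{Proof of Theorem~\ref{thm:main}}

The reduction to Proposition~\ref{prop:psi} follows the outline in~\cite{ISS}.
We include the classical argument that a boundary fixing conformal map is the identity.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:psi}(1) and~(3), all four metrics are smooth and $g_{s,j}=\sigma_jI$ for positive functions~$\sigma_j$.

Assume (1).
Lens rigidity provides boundary fixing diffeomorphisms $\phi$ and $\chi$ with $g_{p,1}=\phi^*g_{p,2}$ and $\sigma_1I=\chi^*(\sigma_2I)$.
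The second identity says that $D\chi^TD\chi$ is scalar at every point.
As $\det D\chi$ has constant sign on the connected set~$\Omega$, the map $\chi$ is holomorphic or antiholomorphic there.
In both cases the components of $\chi-\id$ are harmonic in $\Omega$ and vanish on~$\partial\Omega$, so $\chi=\id$ by the maximum principle.
Therefore
\begin{equation}
\label{eq:metrics}
\psi(c_1)=(\phi^*g_{p,2},g_{s,2}).
\end{equation}
The connected set $c_1(\bar\Omega)$ lies in one of the components $\Fan_\pm$.
Applying the corresponding branch $\psi_\pm^{-1}$ to \eqref{eq:metrics} gives~(2).

Conversely, (2) implies \eqref{eq:metrics}, and then (1) follows from~\eqref{eq:invariance}.
\end{proof}

\subsection{Structure of the paper}

Section~\ref{sec:normal-form} establishes the normal form~\eqref{eq:normal-form}.
In Section~\ref{sec:branches} we invert the map $A\mapsto A^2$ and deduce Proposition~\ref{prop:psi} and Theorem~\ref{thm:count}.
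Before that we discuss earlier work.

\subsection{Related results}

The three results stated above are due to Ilmavirta, Saksala and Schl\"uter, and theirs is the only earlier proof we know.
Their method continues the algebro-geometric study of slowness surfaces in~\cite{dHILV}.
The borderline case where the circle touches the ellipse is characterized, also by elimination, in~\cite{CdHIKK}.

Media with ellipsoidal slowness sheets have a long history; see Chadwick and Norris~\cite{CN}, Burridge, Chadwick and Norris~\cite{BCN}, Ettrich, Gajewski and Kashtan~\cite{EGK}, and Mazzucato and Rachele~\cite{MR}.
For diagonal $A$ the tensors \eqref{eq:normal-form} are planar versions of such media, and they appear in Voigt notation in \cite[Lemma~3.3]{ISS}.
Passing from one square root to the other then reverses the sign of $c_{1122}+c_{1212}$, which is the anomalous polarization phenomenon of Helbig and Schoenberg~\cite{HS}.
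We therefore claim no novelty for the family~\eqref{eq:normal-form} itself.

The tools are classical as well.
Expressing a planar stiffness tensor in the complex basis $(1,\pm\ii)$ is the starting point of Verchery's polar method~\cite{Verchery}.
In that language, equation \eqref{eq:minor} below says that the compliance tensor has no fourth harmonic, a condition studied by Vannucci~\cite{Vannucci} and related to Saint-Venant's ellipsoidal materials~\cite{Pouya}.
The Cayley--Hamilton formula for square roots can be found in~\cite{Levinger}.
What we add is the direct passage from the slowness surface to~\eqref{eq:normal-form}, and the use of $(A,\mu)$ as global coordinates in which $\psi$ becomes squaring.

\subsection*{Use of AI and computational tools}

This paper was written by Claude, an AI system made by Anthropic.
No step of the proofs relies on computer algebra.

\section{Characterization of admissible stiffness tensors by a normal form}
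\label{sec:normal-form}

We work in the basis of $S$ formed by
\begin{equation*}
I=\begin{bmatrix}1&0\\0&1\end{bmatrix},
\qquad
X=\begin{bmatrix}1&0\\0&-1\end{bmatrix},
\qquad
Y=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\end{equation*}
Let $d_{ijkl}=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\delta_{ij}\delta_{kl}$, so that \eqref{eq:normal-form} reads $c=A\otimes A+\mu d$.
Since $d(B,B')=2\,B:B'-\tr B\,\tr B'$, the matrix of the form $d$ in the basis $I,X,Y$ is $\diag(0,4,4)$.

\begin{lemma}
\label{lem:model}
Let $c=A\otimes A+\mu d$ with $A\in S$ and $\mu\in\R$.
\begin{enumerate}
\item The tensor $c$ is positive definite if and only if $\tr A\neq0$ and $\mu>0$.
\item The eigenvalues of $\Gamma_c(\xi)$ are $\mu\abs{\xi}^2$ and $\mu\abs{\xi}^2+\abs{A\xi}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $B=tI+xX+yY$ we have $c(B,B)=(A:B)^2+4\mu(x^2+y^2)$.
If $\tr A=0$, this vanishes at $B=I$.
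If $\tr A\neq0$, then $A:B$, $x$ and $y$ are linear coordinates on~$S$, so the form is positive definite exactly when $\mu>0$.
This proves~(1).

Since $d_{ijkl}\xi_j\xi_k=\abs{\xi}^2\delta_{il}$, we have $\Gamma_c(\xi)=(A\xi)(A\xi)^T+\mu\abs{\xi}^2I$, which gives~(2).
\end{proof}

\begin{proposition}[Normal form]
\label{prop:normal-form}
A stiffness tensor $c$ is algebraically admissible if and only if $c=A\otimes A+\mu d$ with $A\in S$, $\tr A>0$ and $\mu>0$.
In this case
\begin{equation}
\label{eq:coordinates}
A=\frac{cI}{\sqrt{c(I,I)}}
\qquad\text{and}\qquad
\mu=c_{1212}-A_{12}^2.
\end{equation}
Such a tensor is analytically admissible if and only if $\det A\neq0$, and then
\begin{equation}
\label{eq:psi}
\psi(c)=\bigl((A^2+\mu I)^{-1},\ \mu^{-1}I\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $c$ be algebraically admissible and let $\xi\in\R^2\setminus\{0\}$.
By \eqref{eq:spectrum} and~\eqref{eq:admissible}, the set of eigenvalues of the positive definite matrix $\Gamma_c(\xi)$ is $\{m\abs{\xi}^2,\ \xi^TQ\xi\}$.
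Whether or not these two numbers coincide, it follows that
\begin{equation*}
\det\Gamma_c(\xi)=m\,(\xi_1^2+\xi_2^2)\,\xi^TQ\xi.
\end{equation*}
This is an identity of polynomials, so $\det\Gamma_c(\zeta)=0$ for the complex covector $\zeta=(1,\ii)^T$.

Extend all forms complex bilinearly, so that \eqref{eq:Gamma} holds for complex vectors.
We have $\zeta\odot\zeta=X+\ii Y\eqqcolon Z$ and $\bar\zeta\odot\zeta=I$.
If $T$ is the matrix with columns $\zeta$ and $\bar\zeta$, then \eqref{eq:Gamma} gives
\begin{equation*}
T^T\,\Gamma_c(\zeta)\,T=
\begin{bmatrix}
c(Z,Z)&c(Z,I)\\
c(Z,I)&c(I,I)
\end{bmatrix}.
\end{equation*}
Taking determinants, we find
\begin{equation}
\label{eq:minor}
c(Z,Z)\,c(I,I)=c(Z,I)^2.
\end{equation}

We now complete the square in the direction of~$I$.
Since $c(I,I)>0$, we may set $A=cI/\sqrt{c(I,I)}$, and then $\tr A=\sqrt{c(I,I)}>0$.
The real form $b=c-A\otimes A$ is
\begin{equation*}
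b(B,B')=c(B,B')-\frac{c(B,I)\,c(B',I)}{c(I,I)}.
\end{equation*}
Hence $b(I,\cdot)=0$, and \eqref{eq:minor} says that
\begin{equation*}
0=b(Z,Z)=b(X,X)-b(Y,Y)+2\ii\,b(X,Y).
\end{equation*}
So the matrix of $b$ in the basis $I,X,Y$ is $\diag(0,4\mu,4\mu)$ for some real~$\mu$.
That is, $c=A\otimes A+\mu d$, and $\mu>0$ by Lemma~\ref{lem:model}(1).

Conversely, let $c=A\otimes A+\mu d$ with $\tr A>0$ and $\mu>0$.
Then $cI=(\tr A)A$, $c(I,I)=(\tr A)^2$ and $c_{1212}=A_{12}^2+\mu$, which gives~\eqref{eq:coordinates}.
By Lemma~\ref{lem:model}, $c$ is positive definite and
\begin{equation*}
\Sigma_c=\{\xi;\ \mu\abs{\xi}^2=1\}\cup\{\xi;\ \xi^T(A^2+\mu I)\xi=1\},
\end{equation*}
so $c$ is algebraically admissible.
A point $\xi$ of the circle lies on the ellipse exactly when $A\xi=0$.
Thus the curves are disjoint if and only if $\det A\neq0$.
In that case the ellipse is the inner curve, and \eqref{eq:psi} follows.
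\end{proof}

\begin{remark}
The proof shows that a positive definite $c$ is algebraically admissible if and only if $\det\Gamma_c(\zeta)=0$.
Expanding the determinant gives $\det\Gamma_c(\zeta)=P_2(c)-2\ii P_1(c)$, where $P_1$ and $P_2$ are the polynomials found by elimination in \cite[Proposition~2.2]{ISS}.
This explains where they come from, but we will not need them.
\end{remark}

\section{Matrix square roots and the two branches of \texorpdfstring{$\psi$}{psi}}
\label{sec:branches}

In view of \eqref{eq:psi}, it remains to recover $A$ from~$A^2$.
Consider the open subsets
\begin{equation*}
U_\pm=\{A;\ \tr A>0,\ \pm\det A>0\},
\qquad
V_+=\{M;\ M>0\},
\qquad
V_-=V_+\setminus\R I
\end{equation*}
of~$S$.
In the coordinates $A=tI+xX+yY$ we have $U_+=\{t>\sqrt{x^2+y^2}\}$ and $U_-=\{0<t<\sqrt{x^2+y^2}\}$.
These two sets are disjoint, and each is connected.

\begin{lemma}
\label{lem:root}
The map $A\mapsto A^2$ is a diffeomorphism $U_\pm\to V_\pm$ with inverse
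\begin{equation}
\label{eq:root}
r_\pm(M)=\frac{M\pm\sqrt{\det M}\,I}{\sqrt{\tr M\pm2\sqrt{\det M}}}.
\end{equation}
A matrix $A\in U_\pm$ is scalar if and only if $A^2$ is.
\end{lemma}

\begin{proof}
Let $A\in U_\pm$ and $M=A^2$.
Then $M>0$ and $\det A=\pm\sqrt{\det M}$, so the Cayley--Hamilton identity reads
\begin{equation*}
(\tr A)\,A=M\pm\sqrt{\det M}\,I.
\end{equation*}
As $\tr A>0$, this proves the last claim.
There are no scalar matrices in~$U_-$, so $M\in V_\pm$.
Taking traces gives $\tr M\pm2\sqrt{\det M}=(\tr A)^2>0$, and hence $A=r_\pm(M)$.

Any $M\in V_\pm$ equals $R\diag(\alpha^2,\beta^2)R^T$ with $R$ orthogonal and $\alpha\ge\beta>0$, where $\alpha>\beta$ in the case of~$V_-$.
It is thus the square of $R\diag(\alpha,\pm\beta)R^T\in U_\pm$.
So squaring is a bijection $U_\pm\to V_\pm$ with inverse~$r_\pm$.
The inverse is smooth because the radicands in \eqref{eq:root} are positive on~$V_\pm$.
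\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:psi}]
By Proposition~\ref{prop:normal-form}, the smooth map
\begin{equation*}
\Phi\colon(U_+\cup U_-)\times(0,\infty)\to\R^6,
\qquad
\Phi(A,\mu)=A\otimes A+\mu d,
\end{equation*}
has image $\Fan$.
Formula \eqref{eq:coordinates} gives a left inverse of $\Phi$ that is smooth on the open set of all positive definite tensors.
Hence $\Phi$ is an immersion and a homeomorphism onto its image.
So $\Fan$ is a smooth four-dimensional submanifold, and its components are $\Fan_\pm\coloneqq\Phi(U_\pm\times(0,\infty))$.
This is~(2).

For $\sigma>0$, the inequalities $0<g<\sigma I$ are equivalent to $g^{-1}>\sigma^{-1}I$.
Therefore $H(M,\mu)=((M+\mu I)^{-1},\mu^{-1}I)$ defines diffeomorphisms $V_\pm\times(0,\infty)\to\Eadm_\pm$.
By \eqref{eq:psi} we have $\psi(\Phi(A,\mu))=H(A^2,\mu)$.
Lemma~\ref{lem:root} now shows that $\psi$ maps $\Fan_\pm$ diffeomorphically onto $\Eadm_\pm$, with inverse
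\begin{equation}
\label{eq:inverse}
\psi_\pm^{-1}(g,\sigma I)=A\otimes A+\sigma^{-1}d,
\qquad\text{where}\quad
A=r_\pm(g^{-1}-\sigma^{-1}I).
\end{equation}
This proves (3), and (1) follows because $\Eadm_-\subset\Eadm_+=\Eadm$.

Let $c=\Phi(A,\mu)$.
If $A=aI$, then $c$ is isotropic with Lam\'e parameters $a^2-\mu$ and~$\mu$.
If $c$ is isotropic, then $cI$ is scalar, and so is $A$ by~\eqref{eq:coordinates}.
By Lemma~\ref{lem:root}, $c$ is thus isotropic exactly when $g_p=(A^2+\mu I)^{-1}$ is scalar, which is~(4).
Finally, (3) shows that a point of $\Eadm$ has two preimages if it lies in $\Eadm_-$ and one if it does not.
Together with (4) this gives~(5).
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.
The count of fields follows by connectedness, as in~\cite{ISS}.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Put $h=(\phi^*g_p,g_s)$, a smooth pair of metrics whose second member is scalar.
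A smooth field $c'$ with $\psi(c')=h$ maps the connected set $\bar\Omega$ into one component $\Fan_\pm$.
For that sign, $h(\bar\Omega)\subset\Eadm_\pm$ and $c'=\psi_\pm^{-1}\circ h$.
Conversely, each sign with $h(\bar\Omega)\subset\Eadm_\pm$ yields the smooth solution $\psi_\pm^{-1}\circ h$, and different signs yield different fields.
So $N$ is the number of signs for which $h(\bar\Omega)\subset\Eadm_\pm$.

The plus sign qualifies exactly when $\phi^*g_p<g_s$ everywhere.
The minus sign qualifies exactly when, in addition, $\phi^*g_p$ is scalar at no point.
This gives the three cases.
\end{proof}

\begin{example}
Take $g_p^{-1}=\diag(7,4)$ and $g_s^{-1}=2I$.
Then $\mu=2$ and $A^2=\diag(5,2)$, so $A=\diag(\sqrt5,\pm\sqrt2)$.
The two tensors given by \eqref{eq:inverse} have
\begin{equation*}
c_{1111}=7,\quad c_{2222}=4,\quad c_{1212}=2,\quad c_{1122}=-2\pm\sqrt{10},\quad c_{1112}=c_{1222}=0.
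\end{equation*}
They are the anomalous companions pictured in \cite[Section~3]{ISS}.
If instead $A^2$ is scalar, its indefinite square roots have trace zero, and by Lemma~\ref{lem:model}(1) the resulting tensors are not positive definite.
This is why one isotropic point rules out the second solution.
\end{example}

\end{document}
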